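\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{An Elementary Efficiency Proof for\\ Rare-Event Simulation of Many-Server Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Blanchet and Lam designed an importance sampler for the steady-state loss probability of the $GI/G/s$ system in the quality-driven regime. They showed that it is asymptotically optimal and identified the exponential decay rate of the loss probability. We give a short proof of their theorem, for the same sampler and the same measure-valued recurrent set, under slightly weaker assumptions. The proof needs no diffusion limit, no Gaussian random field and no large deviations theorem, and it treats bounded and unbounded service times together.
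\end{abstract}

When a loss system has many servers and traffic intensity below one, the fraction of customers it turns away is exponentially small in the number of servers, and crude Monte Carlo is impractical. For the infinite-server queue at a fixed time, Glynn (1995) found the large deviations rate and Szechtman and Glynn (2002) gave a matching importance sampler. Blanchet, Glynn and Lam (2009) reached the steady state of a slotted-time loss system by randomizing the time horizon. The continuous-time $GI/G/s$ system was treated by Blanchet and Lam (2014), whose main theorem is our subject. We call that paper BL, and our comparisons refer to its arXiv version.

The proof in BL has three long parts. We replace each by a direct argument.

The first is the second moment bound, where BL control the overshoot of the likelihood ratio jointly with the overflow event by dissecting a planar point process. We observe that no joint estimate is needed. The overshoot is governed by the number of departures in a window of length $O(1/s)$, and Jensen's inequality bounds every exponential moment of this number by a constant.

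The second is the lower bound, which BL obtain from a multivariate G\"artner--Ellis theorem for a discretized path. We follow a single count, that of the customers who will still be present at a fixed horizon. Its law of large numbers under the tilted measure shows both that the system overflows and that it does not first return to the recurrent set.

The third and longest is the estimate of the return time. In BL it rests on the two-parameter diffusion limit of Pang and Whitt (2010), entropy bounds, the Borell--TIS inequality, and a recursion over blocks of random length. We test the recurrent set at one time per block, for which a maximal inequality for random walks is enough. Truncating the service times removes the recursion.

Several ideas are inherited. The recurrent set, the sampler, the coupling with an infinite-server system, the comparison with the first horizon after overflow, and the use of geometric trials all come from BL. The Riemann sum bound on the likelihood ratio goes back to Szechtman and Glynn (2002). That a mixture containing the original law has a bounded likelihood ratio is the defensive mixture principle of Hesterberg (1995). Lower bounds by tilting are classical (Dembo and Zeitouni (1998)), as are symmetrization and dyadic peeling (van der Vaart and Wellner (1996)). Blanchet and Dong (2015) estimate a related coalescence time, under the same service time assumptions as ours, by means of sample path large deviations.

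Section 1 states the results and the model, and Section 2 recalls the algorithm. Section 3 proves efficiency given the return time estimate, which is the subject of Section 4. The appendix proves two lemmas.

\section{Main Results and Contributions}

\subsection{Problem Formulation and Main Results}

The system has $s$ servers, no waiting room, and arrival rate $\lambda s$. For a set $A$ of states, let $\tau_A$ be the first time in $\{\Delta,2\Delta,\ldots\}$ at which the state is in $A$, and let $N_A$ be the number of losses up to $\tau_A$. As in BL, the problem is posed through the steady state $\pi$ of the system and Kac's formula
\begin{equation}
P_\pi(\text{loss})=\frac{E_AN_A}{\lambda s\,E_A\tau_A},\label{Kac}
\end{equation}
where $E_A$ refers to the initial law $\pi(\cdot\mid A)$. The denominator is estimated by crude Monte Carlo. The numerator is estimated by an unbiased output $Z$ of an importance sampler with law $\tilde P$. The estimator is \emph{asymptotically optimal} if $\log\tilde EZ^2/\log(\tilde EZ)^2\to1$ as $s\to\infty$.

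Let $U_0$ be the time until the first arrival. We call an initial law, indexed by $s$, \emph{admissible} if it is concentrated on $A$ and $EU_0^p\to0$ for every $p\ge1$.

\begin{thm}\label{main}
Under the assumptions of Section 1.2, let $A$ be the set \eqref{A}, with any $\Delta,\eta,\gamma>0$ and any sufficiently large $C^*$, and let $Z$ be the output of the algorithm of Section 2.2. For the initial law $\pi(\cdot\mid A)$, and for every other admissible initial law,
\begin{equation}
\lim_{s\to\infty}\frac1s\log EN_A=-I^*,\qquad
\lim_{s\to\infty}\frac1s\log\tilde EZ^2=-2I^*,\label{limits}
\end{equation}
where $I^*>0$ is defined in \eqref{I}. Thus the estimator is asymptotically optimal. Moreover,
\[
\lim_{s\to\infty}\frac1s\log P_\pi(\text{\rm loss})=-I^*.
\]
\end{thm}

Call a nonnegative random variable $Y$, indexed by $s$, \emph{tame} if $EY^p\le e^{o(s)}$ for every $p\ge1$. What we need to know about cycles is the following.

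\begin{proposition}\label{cycle}
Let $C^*$ be sufficiently large.
\begin{enumerate}
\item Under an admissible initial law, $\tau_A$ and the number $K$ of arrivals up to $\tau_A$ are tame. Hence so is $N_A\le K$.
\item We have $\pi(A)\ge3/4$ for large $s$, and $\pi(\cdot\mid A)$ is admissible.
\end{enumerate}
\end{proposition}

Throughout, $s$ is large, and $C$ denotes constants that are independent of $s$ and may change from line to line.

\subsection{Assumptions on Arrivals and Service Times}

Customer $i\ge1$ arrives at time $A_i$ and brings service time $V_i$. Here $A_1=U_0$ and $A_{i+1}=A_i+U_i$. The variables $U_i,V_i$, $i\ge1$, are independent of each other, of $U_0$ and of the initial state. We write $\F_n$ for the $\sigma$-field generated by the initial state, $U_0$ and $(V_i,U_i)_{1\le i\le n}$, so that $A_i$ is $\F_{i-1}$-measurable.

For $i\ge1$, $sU_i$ is distributed as a fixed $U^0>0$, which has mean $1/\lambda$ and a finite exponential moment. Define $\psi_N(\theta)$ for $\theta\ge0$ by
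\begin{equation}
Ee^{-\psi_N(\theta)U^0}=e^{-\theta}.\label{psiN}
\end{equation}
Then $\psi_N(0)=0$ and $\psi_N'(0)=\lambda$. As in BL, $\psi_N'$ is assumed to be continuous and to increase strictly to infinity.

The $V_i$ are distributed as a fixed $V>0$ with continuous distribution function $F=1-\bar F$ and finite moments of all orders. Put
\[
m(y)=\lambda\int_y^\infty\bar F(u)\,du=\lambda E(V-y)^+,\qquad M=\sup\{y:\bar F(y)>0\}\le\infty .
\]
Both $\bar F$ and $m$ decay faster than any power. The traffic intensity $\rho=m(0)$ is assumed to be less than one. The assumptions of BL imply all of these. Their hazard rate condition on $V$ is needed here only for the moments it provides, and their growth condition on $\log\psi_N$ is not needed.

Let $N(H)$ be the number of arrivals in an interval $H$ of length $u$. If $N(H)>x\ge0$, the $\lfloor x\rfloor$ gaps that follow the first arrival in $H$ sum to at most $u$. Chernoff's inequality and \eqref{psiN} therefore give, whatever the law of $U_0$,
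\begin{equation}
P(N(H)>x)\le\exp\{su\psi_N(\theta)-\theta(x-1)\},\qquad\theta\ge0.\label{window}
\end{equation}
Taking $\theta=1$ and integrating over $x>su\psi_N(1)$, we obtain
\begin{equation}
EN(H)\le C(1+su).\label{mean}
\end{equation}

\subsection{System Status and the Coupled $GI/G/\infty$ System}

The state at time $t$ consists of the time $B(t)$ since the last arrival and the profile $Q(t,\cdot)$, where $Q(t,y)$ counts the customers in service with residual service time above $y$. Write $r=Q(0,\cdot)$. The infinite-server system with the same input has profile
\[
Q^\infty(t,y)=r(t+y)+\bar Q(t,y),\qquad \bar Q(t,y)=\sum_{i:A_i\le t}\one(A_i+V_i>t+y).
\]
Every customer in the loss system is also in the infinite-server system, and the two systems coincide before the time $\tau_s$ of the first loss.

\begin{remark}
Theorem \ref{main} includes deterministic starts from any profile allowed by $A$, provided that $P(U^0>sB(0))$ stays away from zero. To allow all ages, BL use a bound on the residual interarrival time that is uniform in the age. Whenever such a bound holds, in the form $\sup_bE[(U^0-b)^p\mid U^0>b]<\infty$ for all $p$, every initial law on $A$ is admissible. It does not follow from an exponential moment alone (consider very light atoms at the points $k!$), and we do not need it for the steady state.
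\end{remark}

\section{Simulation Methodology}

The constructions in this section are those of BL.

\subsection{Recurrent Set}

Fix $\eta,\gamma>0$, and put $\beta=1/(2+\eta)$, $\nu(y)=m(y)^\beta$ and $\xi(y)=\nu(y)+\gamma\int_y^\infty\nu(u)\,du$. The function $\xi$ is bounded and decays faster than any power. The recurrent set consists of the states whose profile $q$ lies in a band:
\begin{equation}
A=\{q(y)\in J(y)\text{ for all }y\ge0\},\quad
J(y)=\big(sm(y)-\sqrt sC^*\xi(y),\ sm(y)+\sqrt sC^*\xi(y)\big).\label{A}
\end{equation}
For $y\ge M$, where both endpoints vanish, $J(y)$ is read as $\{0\}$. Every initial profile in $A$ satisfies
\begin{equation}
\sup_y|r(y)-sm(y)|\le C\sqrt s.\label{start}
\end{equation}
Since $\rho<1$, a full system is not in $A$. Hence $\tau_s\ne\tau_A$, and $N_A\ge1$ exactly when $\tau_s<\tau_A$.

\subsection{Simulation Algorithm}

\subsubsection{Sequential Tilting Scheme}

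For $\theta\ge0$ and $0<t\le\infty$ let
\[
\phi_\theta(u)=\psi_N\big(\log(F(u)+e^\theta\bar F(u))\big),\qquad
\psi_t(\theta)=\int_0^t\phi_\theta(u)\,du,
\]
and write $\dot\phi_\theta=\partial\phi_\theta/\partial\theta$. As a function of $u$, $\phi_\theta$ is continuous, nonnegative and nonincreasing. Define $\theta_t$, $I_t$ and $I^*$ by
\begin{equation}
\psi_t'(\theta_t)=1-m(t),\qquad I_t=\theta_t(1-m(t))-\psi_t(\theta_t),\qquad
I^*=\theta_\infty-\psi_\infty(\theta_\infty).\label{I}
\end{equation}
The following calculus facts are checked in the appendix.

\begin{lemma}\label{calculus}
\begin{enumerate}
\item $\dot\phi_\theta(u)>\lambda\bar F(u)$ for $\theta>0$ and $u<M$.
\item $\psi_t'$ is continuous and increases strictly from $\rho-m(t)$ to $\infty$. In particular $\theta_t>0$ is well defined.
\item $I_t\ge I^*>0$ for all $t$, and $\sup_{t\ge T}\theta_t<\infty$ for each $T>0$.
\end{enumerate}
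\end{lemma}

Given a horizon $t$, let $\chi_i=\one(A_i+V_i>t)$. To apply the \emph{$(t,\theta)$-tilt} to a customer with $A_i\le t$ is to draw $(V_i,U_i)$, given $\F_{i-1}$, with density
\begin{equation}
\Lambda_i=\exp\{\theta\chi_i-s\phi_\theta(t-A_i)U_i\}\label{tilt}
\end{equation}
relative to the original law. By \eqref{psiN}, $E[\Lambda_i\mid\F_{i-1}]=1$. This density is the product of the service time and interarrival time tilts of BL.

\subsubsection{Random Horizon and the Algorithm}

Let $\delta=c/s$ for a constant $c>0$, and fix $T>0$ with
\begin{equation}
\sup_{\theta\ge0}\{\theta(1-\rho)-T\psi_N(\theta)\}>2I^*.\label{T}
\end{equation}
Every small $T$ qualifies, as one sees by fixing $\theta>2I^*/(1-\rho)$. For $k\ge0$ put
\[
t_k=T+k\delta,\qquad p_k=(k+1)^{-2}-(k+2)^{-2}\ge(k+2)^{-3}.
\]

\noindent\textbf{Algorithm} (Algorithm 2 of BL)
\begin{enumerate}
\item Choose the horizon $t=t_k$ with probability $p_k$. Draw $U_0$ from its original law given $B(0)$.
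\item Run the loss system until $\tau_A$. If $t>T$, apply the $(t,\theta_t)$-tilt to the customers with $A_i<t\wedge\tau_s$. Use the original law for all other customers, and for everyone if $t=T$.
\item Output $Z=N_AL$ if $\tau_s<\tau_A$ and $Z=0$ otherwise, where $L=dP/d\tilde P$ is the likelihood ratio of the simulated path.
\end{enumerate}

On $\{\tau_s<\tau_A\}$ we have $L=(\sum_kp_k/L_{t_k})^{-1}$, where $L_T=1$ and $L_t=\prod_{i:A_i<t\wedge\tau_s}\Lambda_i^{-1}$ for $t>T$. Thus $\tilde EZ=EN_A$, and keeping one term of the sum gives
\begin{equation}
L\le\frac1{p_0}=\frac43,\qquad L\le(k+2)^3L_{t_k}\quad\text{for every }k.\label{mixture}
\end{equation}
We use the second bound only for $t_k\ge\tau_s$, so it is immaterial how the sampler treats the customer who straddles an earlier horizon.

\section{Algorithmic Efficiency}

In this section the initial law is admissible, and we use Proposition \ref{cycle}, which is proved independently in Section 4. We begin with the upper bound.

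\begin{thm}\label{upper}
$\displaystyle\limsup_{s\to\infty}\frac1s\log\tilde EZ^2\le-2I^*$.
\end{thm}

Sums and products of tame variables are tame. By Markov's inequality, if $Y$ is tame and $\epsilon>0$, then $P(Y>e^{\epsilon s})$ decays faster than every exponential in $s$. We need two more facts.

\begin{lemma}\label{index}
Let $Y_1,Y_2,\ldots\ge0$ satisfy $\sup_jEY_j^p\le e^{o(s)}$ for every $p\ge1$, and let $k$ be a tame random positive integer. Then $Y_k$ is tame.
\end{lemma}

\begin{proof}
We have $Y_k\le k^2\sum_jj^{-2}Y_j$, and the sum is tame by Minkowski's inequality.
\end{proof}

\begin{lemma}\label{departures}
Let $D(t)=\sum_{i\ge1}\one(t-\delta<A_i+V_i\le t)$. For each $\theta\ge0$, $Ee^{\theta D(t)}$ is bounded uniformly in $s$ and $t$.
\end{lemma}

\begin{proof}
Put $a=e^\theta-1$ and $H_v=(t-v-\delta,t-v]$. Given the arrival times, $D(t)$ is a sum of independent indicators with total mean $\int N(H_v)F(dv)$. By $1+x\le e^x$ and Jensen's inequality,
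\[
Ee^{\theta D(t)}\le E\exp\Big\{a\int N(H_v)F(dv)\Big\}\le\int Ee^{aN(H_v)}F(dv).
\]
Since $s\delta=c$, inequality \eqref{window} with parameter $a+1$ bounds the last integrand by a constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
We regard $Z$ as a function of the path and study it under $P$. On the event $\{T<\tau_s<\tau_A\}$ choose $k\ge1$ with $t_{k-1}<\tau_s\le t_k$, and write $t=t_k$. The function $\phi_{\theta_t}(t-\cdot)$ is nonnegative and nondecreasing, so
\[
\sum_{i:A_i<\tau_s}\phi_{\theta_t}(t-A_i)U_i\le\int_0^{\tau_s}\phi_{\theta_t}(t-u)\,du\le\psi_t(\theta_t).
\]
Each of the $s$ customers in service at $\tau_s$ is an initial customer, or is counted by $D(t)$, or has $\chi_i=1$. By \eqref{start} and $sm(\tau_s)\le sm(t)+\lambda c$, it follows that
\[
\sum_{i:A_i<\tau_s}\chi_i\ge s-r(\tau_s)-D(t)\ge s(1-m(t))-C\sqrt s-D(t).
\]
Insert these two bounds in \eqref{tilt}. Lemma \ref{calculus} gives
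\[
\log L_t\le-sI_t+\theta_t(C\sqrt s+D(t))\le-sI^*+C(\sqrt s+D(t)).
\]
By \eqref{mixture}, on $\{T<\tau_s<\tau_A\}$ we therefore have
\[
Z\le e^{-sI^*}Y,\qquad Y=N_A(k+2)^3e^{C\sqrt s}e^{CD(t_k)}.
\]
Set $k=1$ off this event. Since $k\le1+\tau_A/\delta$, Proposition \ref{cycle} and Lemmas \ref{index} and \ref{departures} show that $Y$ is tame.

A loss by time $T$ requires more than $s-r(0)\ge s(1-\rho)-C\sqrt s$ arrivals in $[0,T]$. By \eqref{window} and \eqref{T}, $P(\tau_s\le T)$ decays at an exponential rate larger than $2I^*$. So for $\epsilon>0$, $z=e^{-sI^*+\epsilon s}$ and large $s$,
\[
P(Z>z)\le P(\tau_s\le T)+P(Y>e^{\epsilon s})\le e^{-2sI^*}.
\]
Finally, $L\le4/3$ and H\"older's inequality give, for every $p>1$,
\[
\tilde EZ^2\le z^2+E[N_A^2L;Z>z]\le z^2+\tfrac43(EN_A^{2p})^{1/p}e^{-2sI^*(1-1/p)}.
\]
As $N_A$ is tame, the result follows on letting $s\to\infty$, and then $\epsilon\to0$ and $p\to\infty$.
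\end{proof}

We turn to the lower bound.

\begin{thm}\label{lower}
$\displaystyle\liminf_{s\to\infty}\frac1s\log P(\tau_s<\tau_A)\ge-I^*$.
\end{thm}

Fix $\theta>0$ and $0<t<M$. Let $\hat P$ be the law under which every customer with $A_i\le t$ receives the $(t,\theta)$-tilt, and let $X(u)=\sum_{i:A_i\le u}\chi_i$.

\begin{lemma}\label{LLN}
For each fixed $u\in(0,t]$, in $\hat P$-probability,
\[
\frac{X(u)}s\to\int_{t-u}^t\dot\phi_\theta(v)\,dv,\qquad
\sum_{i:A_i\le t}\phi_\theta(t-A_i)U_i\to\psi_t(\theta).
\]
\end{lemma}

\begin{proof}
On $\{A_i\le t\}$ we have $e^{-\psi_N(\theta)sU_i}\le\Lambda_i\le e^\theta$. So there are constants $b>0$ and $C$ with
\[
\hat E[sU_i\wedge1\mid\F_{i-1}]\ge b,\qquad \hat E[(sU_i)^2\mid\F_{i-1}]\le C.
\]
Since $\sum_{i:A_i\le t}(sU_i\wedge1)\le st+1$, the first bound gives $\hat EN[0,t]=O(s)$. The second then gives $\hat E\sum_{i:A_i\le t}U_i^2=O(1/s)$. Also $U_0\to0$ in probability. Thus the largest gap that begins in $[0,t]$ tends to zero in probability, and for continuous $h$ the Riemann sums converge:
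\begin{equation}
\sum_{i:A_i\le u}h(t-A_i)U_i\to\int_{t-u}^th(v)\,dv.\label{Riemann}
\end{equation}
The choice $h=\phi_\theta$, $u=t$ proves the second claim.

Differentiating $E[\Lambda_i\mid\F_{i-1}]=1$ in $\theta$, by dominated convergence, shows that
\[
\big(\chi_i-s\dot\phi_\theta(t-A_i)U_i\big)\one(A_i\le u),\qquad i\ge1,
\]
are martingale differences under $\hat P$. Their conditional variances are at most $C\one(A_i\le t)$, so their sum has second moment $O(s)$. Divide the sum by $s$ and use \eqref{Riemann} with $h=\dot\phi_\theta$ to get the first claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take $\theta>\theta_\infty$. As $t\uparrow M$ we have $\psi_t'(\theta)\uparrow\psi_\infty'(\theta)>1$, so we may take $t<M$ with $\psi_t'(\theta)>1$. By Lemma \ref{LLN}, $X(t)>s$ with $\hat P$-probability tending to one, and this forces $\tau_s\le t$. For each of the finitely many multiples $u$ of $\Delta$ in $(0,t]$, Lemma \ref{LLN}, \eqref{start} and Lemma \ref{calculus} give
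\[
\frac{Q^\infty(u,t-u)}s=\frac{r(t)+X(u)}s\to m(t)+\int_{t-u}^t\dot\phi_\theta(v)\,dv>m(t-u).
\]
The band has width $O(\sqrt s)$, so with probability tending to one $Q^\infty(u,\cdot)$ is outside it at all these times. As $Q=Q^\infty$ before $\tau_s$, we conclude that $\hat P(\tau_s\le t,\ \tau_s<\tau_A)\to1$.

This event is determined by the initial state and the customers who arrive by time $t$, whose likelihood ratio satisfies
\[
\frac1s\log\frac{dP}{d\hat P}=\sum_{i:A_i\le t}\phi_\theta(t-A_i)U_i-\theta\frac{X(t)}s\to\psi_t(\theta)-\theta\psi_t'(\theta)
\]
in $\hat P$-probability. Hence the limit inferior in the theorem is at least $\psi_t(\theta)-\theta\psi_t'(\theta)$. Let $t\uparrow M$ and then $\theta\downarrow\theta_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have $P(\tau_s<\tau_A)^2\le(EN_A)^2=(\tilde EZ)^2\le\tilde EZ^2$, so Theorems \ref{upper} and \ref{lower} give \eqref{limits} for every admissible initial law. By Proposition \ref{cycle} this includes $\pi(\cdot\mid A)$. Since $\tau_A$ is tame and at least $\Delta$, both $E_A\tau_A$ and $E_A\tau_A^2$ are $e^{o(s)}$. Thus the crude estimator of the denominator of \eqref{Kac} has subexponential relative variance, and $P_\pi(\text{loss})=e^{-sI^*+o(s)}$.
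\end{proof}

\section{Logarithmic Estimate of Return Time}

It remains to prove Proposition \ref{cycle}. The tool is a maximal inequality for the profile at one fixed time, which the appendix derives from Doob's inequality.

\begin{lemma}\label{maximal}
Suppose $A_1=0$. There is a constant $C$, depending only on the laws of $U^0$ and $V$, such that for all $t,z\ge0$,
\begin{align}
E\bar Q(t,z)&\le C\big(\bar F(z)+sm(z)\big),\label{first}\\
E\sup_{y\ge z}|\bar Q(t,y)-sm(y)|&\le C\big(1+\sqrt{sm(z)}+sm(t)\big).\label{sup}
\end{align}
\end{lemma}

Put $w=s^{1/4}$. Then $sm(w)\to0$, so the last term of \eqref{sup} can be dropped when $t\ge w$. Let $G_t$ be the event that
\begin{enumerate}
\item[(a)] $\bar Q(t,y)\in J(y)$ for all $y\ge0$;
\item[(b)] $\bar Q(u,0)\le s$ for all $u\in[t-w,t]$;
\item[(c)] $\bar Q(t-w,w)=0$.
\end{enumerate}

\begin{lemma}\label{trial}
Suppose $A_1=0$. If $C^*$ is sufficiently large, then $\inf_{t\ge2w}P(G_t)\ge3/4$ for all large $s$.
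\end{lemma}

\begin{proof}
All the estimates below are uniform in $t\ge2w$.

(a) Define $y_k$ by $m(y_k)=2^{-k}\rho$ for $k\ge0$, and let $l$ be the first index with $\sqrt s\,\nu(y_l)\le1$. On $[y_k,y_{k+1}]$ we have $\nu\ge\nu(y_k)/2$, so \eqref{sup} yields
\[
E\sup_{y<y_l}\frac{|\bar Q(t,y)-sm(y)|}{\sqrt s\,\nu(y)}
\le C\sum_{k<l}\frac1{\sqrt s\,\nu(y_k)}+C\sum_{k<l}m(y_k)^{1/2-\beta}\le C_1 .
\]
Both sums are geometric: the first increases to a last term below one, and the second decreases because $\beta<1/2$. The constant $C_1$ depends only on $\eta$ and the input laws. Take $C^*>\max(8C_1,1)$. Since $\xi\ge\nu$, the probability that (a) fails for some $y<y_l$ is at most $1/8$.

For $y\ge y_l$,
\[
sm(y)=(\sqrt s\,\nu(y))^2m(y)^{1-2\beta}\le\sqrt s\,\nu(y)\,m(y)^{1-2\beta}.
\]
This shows that $0\in J(y)$. As $m(y_l)\to0$, it also shows that $sm(y_l)\to0$. Moreover $y_l\to M$, so $\bar F(y_l)\to0$. By \eqref{first}, $\bar Q(t,y_l)=0$ with probability tending to one, and then (a) holds for all $y\ge y_l$.

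(b) Let $b=(1-\rho)/2$ and $h=b/(2\psi_N(1))$. Cover $[t-w,t]$ by $O(w)$ intervals $[v,v+h]$ with $v\ge w$. If $\bar Q(\cdot,0)$ exceeds $s$ on such an interval, then $\bar Q(v,0)>s(\rho+b)$ or $N(v,v+h]>sb$. By \eqref{sup} and \eqref{window}, these events have probabilities at most $C/\sqrt s$ and $e^{1-sb/2}$. So (b) fails with probability $O(w/\sqrt s)\to0$.

(c) By \eqref{first}, this fails with probability at most $C(\bar F(w)+sm(w))\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{cycle}]
For an arrival time $\sigma=A_i$ and $t\ge\sigma+2w$, let $G(\sigma,t)$ be the event $G_{t-\sigma}$ for the input formed by customers $i,i+1,\ldots$, with time measured from $\sigma$. We claim:
\begin{quote}
$(*)$ If $G(\sigma,t)$ occurs and all earlier customers, including the initial ones, have left by $t-w$, then the loss system is in $A$ at time $t$.
\end{quote}
Indeed, by (b) nobody is lost during $(t-w,t]$, and by (c) everyone in the infinite-server system at $t$ arrived during this interval. The two systems therefore agree at $t$, and (a) applies.

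\smallskip
\emph{Part 1.} Fix an integer $n\ge s^2$ and put $\ell=n/(2\lambda s)$. For large $s$ we have $\ell\ge2(w+\Delta)$. Split the first $n^2$ customers into $n$ blocks of $n$, so that block $j=0,\ldots,n-1$ starts at $\sigma_j=A_{jn+1}$. Let $u_j$ be the first multiple of $\Delta$ that is at least $\sigma_j+\ell+w$. Then $2w\le u_j-\sigma_j\le3\ell/2$.

Call block $j$ a success if $\sigma_{j+1}>u_j$ and $G(\sigma_j,u_j)$ occurs. This event belongs to $\F_{(j+1)n}$. Given $\F_{jn}$, the length $\sigma_{j+1}-\sigma_j$ has mean $2\ell$ and variance $C\ell^2/n$. By Chebyshev's inequality and Lemma \ref{trial}, the conditional probability of success is at least $3/4-C/n\ge1/2$.

The initial customers have left by time $w$, because $r(w)\le sm(w)+\sqrt sC^*\xi(w)<1$. Suppose that $V_i\le\ell$ for all $i\le n^2$ and that some block $j$ succeeds. Everyone who came before that block has then left by $\sigma_j+\ell\le u_j-w$. By $(*)$, $\tau_A\le u_j<\sigma_{j+1}$, so $K\le n^2$. Since $\ell\ge\sqrt n/(2\lambda)$, we have proved that
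\[
P(K>n^2)\le2^{-n}+n^2\bar F\big(\sqrt n/(2\lambda)\big)\qquad\text{for all }n\ge s^2 .
\]
The right side does not involve $s$ and decays faster than any power of $n$. Hence $EK^p=O(s^{4p})$ for every $p\ge1$, and $K$ is tame. Finally $\tau_A<A_{K+1}=(K+1)Y_{K+1}$ with $Y_j=A_j/j$. As $\|Y_j\|_p\le\|U_0\|_p+\|U^0\|_p$, Lemma \ref{index} shows that $\tau_A$ is tame.

\smallskip
\emph{Part 2.} Fix a large $s$, start the system from $\pi$, and let $t\to\infty$. With probability tending to one, $t\ge A_1+2w$ and the initial customers have left by $t-w$. This event belongs to $\F_0$. Lemma \ref{trial} and $(*)$ with $\sigma=A_1$ show that the state at $t$ is in $A$ with probability at least $3/4-o(1)$. By stationarity, $\pi(A)\ge3/4$. Under $\pi$, the variable $sU_0$ has the equilibrium density $\lambda P(U^0>x)$, whose moments are all finite. Therefore $E_AU_0^p\le\frac43E_\pi U_0^p=O(s^{-p})$.
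\end{proof}

\appendix

\section{Technical Proofs}

\subsection{Proof of Lemma \ref{calculus}}

We have
\[
\dot\phi_\theta(u)=\psi_N'\big(\log(F(u)+e^\theta\bar F(u))\big)\frac{e^\theta\bar F(u)}{F(u)+e^\theta\bar F(u)}.
\]
For $u<M$ this increases strictly in $\theta$ from $\lambda\bar F(u)$ to $\infty$, and for $u\ge M$ it vanishes. Part 1 follows. The bound $\dot\phi_\theta\le\psi_N'(\theta)e^\theta\bar F$ justifies differentiating under the integral, so $\psi_t'(\theta)=\int_0^t\dot\phi_\theta(u)\,du$ for all $t\le\infty$. Dominated and monotone convergence give Part 2.

By Part 2, $\theta_t$ maximizes $\theta(1-m(t))-\psi_t(\theta)$. By Part 1, $\psi_\infty(\theta)-\psi_t(\theta)=\int_t^\infty\phi_\theta(u)\,du\ge\theta m(t)$. Hence
\[
I_t\ge\theta_\infty(1-m(t))-\psi_t(\theta_\infty)\ge\theta_\infty-\psi_\infty(\theta_\infty)=I^*,
\]
and $I^*>0$ because $\psi_\infty'<1$ on $[0,\theta_\infty)$. For $t\ge T$ we have $\psi_T'(\theta_t)\le\psi_t'(\theta_t)\le1$, which bounds $\theta_t$. \qed

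\subsection{Proof of Lemma \ref{maximal}}

Let $R(u)=N(t-u,t]$ for $u\ge0$. The conditional mean of $\bar Q(t,y)$ given the arrival times is
\[
\mu(y)=\int R((v-y)^+)F(dv).
\]
Since $R(0)=0$, \eqref{first} follows from \eqref{mean}. For \eqref{sup} we bound $\bar Q(t,\cdot)-\mu$ and $\mu-sm$ in turn.

\smallskip
\emph{Service times.} Given the arrival times, the indicators that make up $\bar Q(t,\cdot)$ are independent. We symmetrize: replace $\mu$ by a conditionally independent copy of $\bar Q(t,\cdot)$ using Jensen's inequality, attach independent fair signs $\varepsilon_i$ to the symmetric differences, and apply the triangle inequality. This gives
\[
E\sup_{y\ge z}|\bar Q(t,y)-\mu(y)|\le2E\sup_{y\ge z}\Big|\sum_{i:A_i\le t}\varepsilon_i\one(A_i+V_i>t+y)\Big|.
\]
Now condition on all arrival and service times, and list the customers in decreasing order of departure time. Each signed sum is then the position of one simple random walk after at most $\bar Q(t,z)$ steps. Doob's $L^2$ inequality and \eqref{first} give
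\begin{equation}
E\sup_{y\ge z}|\bar Q(t,y)-\mu(y)|\le4\sqrt{E\bar Q(t,z)}\le C\big(1+\sqrt{sm(z)}\big).\label{service}
\end{equation}

\emph{Arrivals.} Let $\Omega(u)=\sup_{v\le u}|R(v)-\lambda sv|$. Fix $u$ and put $a=t-u$. Let $W$ be the wait from $a$ until the first arrival after $a$, let $U_1',U_2',\ldots$ be the gaps that follow, and put $S_k=\sum_{i\le k}(1-\lambda sU_i')$. If $N(a,a+x]=0$, then $x<W$. If $N(a,a+x]=k\ge1$, then $W+\sum_{i<k}U_i'\le x<W+\sum_{i\le k}U_i'$, and so $S_k-\lambda sW\le k-\lambda sx\le1+S_{k-1}$. Consequently
\[
\Omega(u)\le2\sup_{x\le u}|N(a,a+x]-\lambda sx|\le2\Big(1+\lambda sW+\max_{k\le R(u)}|S_k|\Big).
\]
Given $W$, the count $R(u)=\min\{k\ge0:W+\sum_{i\le k}U_i'>u\}$ is a stopping time for the centered walk $S$. Doob's inequality, Wald's identity and \eqref{mean} give $E\max_{k\le R(u)}S_k^2\le C\,ER(u)\le C(1+su)$.

Lorden (1970) proved that a random walk with positive increments distributed as $U^0$ overshoots any nonnegative level by at most $E(U^0)^2/EU^0$ in mean. So $sEW\le C$ if $a\ge0$. If $a<0$, then $W=u-t$. In both cases
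\[
E\Omega(u)\le C\big(1+\sqrt{su}+s(u-t)^+\big).
\]
Because $\Omega$ is nondecreasing and $sm(y)=\int\lambda s(v-y)^+F(dv)$, Jensen's inequality now gives
\[
E\sup_{y\ge z}|\mu(y)-sm(y)|\le\int E\Omega((v-z)^+)F(dv)\le C\big(1+\sqrt{sm(z)}+sm(t)\big).
\]
Adding \eqref{service} proves \eqref{sup}. \qed

\end{document}
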